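\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gff}{\textsc{Geometric Firefighter}\xspace}
\newcommand{\ncff}{\textsc{Noncrossing Geometric Firefighter}\xspace}
\newcommand{\intff}{\textsc{Interval Firefighter}\xspace}
\newcommand{\ff}{\textsc{Firefighter}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\problemdef}[3]{\par\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}#1\\
\textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\begin{document}

\title{Approximability of Geometric Firefighting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
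\noindent In the \gff problem, a fire spreads from a point of a simple polygon while barriers are built, one at a time, along chords from a given set. A barrier has to be in place when the fire gets there, and the saved area is to be maximized. The best known approximation ratio is about $11.65$, for disjoint barriers. We settle whether the problem has an approximation scheme. The answer depends on the ratio $\Phi$ between the longest and the shortest barrier. We give a deterministic algorithm that saves a $1-\varepsilon$ fraction of the optimum in time $(N\Phi)^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$, where $N$ is the number of vertices and barriers. It misses no deadline and needs no extra building speed. Hence the problem has a PTAS when the barriers have polynomially bounded integer coordinates. In contrast, we prove that it is APX-hard when $\Phi$ may be exponential, even for disjoint barriers in an orthogonal polygon. For unrestricted $\Phi$, we lower the approximation ratio to $4$.
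\end{abstract}

\section{Introduction}\label{sec:intro}
The \gff problem was proposed by Klein, Levcopoulos, and Lingas~\cite{KLL14,KLL18} as a continuous counterpart of Hartnell's \ff problem on graphs. At time $0$, a fire starts at an interior point $r$ of a simple polygon $P$, and it spreads through $P$ at unit speed. We are given a finite set $B$ of possible \emph{barriers}. Each barrier is a \emph{chord} of $P$ that avoids $r$, where a chord is a segment with both endpoints on $\partial P$ and all other points in the interior of $P$. A barrier $b$ cuts $P$ into two polygons. The one that does not contain $r$ is the \emph{pocket} $Q_b$, and it is saved if $b$ is built in time.

Barriers are built one after another at a given speed $v$, so building $b$ takes time $p_b=|b|/v$. Every point of $b$ must be built by the time the unobstructed fire would reach it. This determines a \emph{latest starting time} $\ell_b$. One may also use the stricter rule that $b$ must be complete when the fire first touches it. Our algorithms work for arbitrary numbers $\ell_b$, and our lower bound holds under both rules. A sequence $b_1,\ldots,b_z$ of distinct barriers is \emph{feasible} if
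\[
p_{b_1}+\cdots+p_{b_{i-1}}\le \ell_{b_i}\qquad\text{for all } 1\le i\le z.
\]

\problemdef{\gff}{A simple polygon $P$, a point $r$, and a set $B$ of barriers with their building times and latest starting times.}{Find a feasible sequence of barriers that maximizes the area of the union of their pockets.}

\noindent Klein et al.\ proved that the problem is NP-hard. They gave an algorithm with approximation ratio about $11.65$ for the case that the barriers in $B$ have pairwise disjoint interiors~\cite{KLL18}. Their algorithm applies to a more general problem that combines scheduling with maximum coverage. Zambon, de Rezende, and de Souza~\cite{ZRS18} later developed exact methods based on integer programming. To our knowledge, the ratio has not been improved, and it was not known whether a polynomial-time approximation scheme (PTAS) exists.

The corresponding question for \ff on trees has been answered. That problem is NP-hard~\cite{FKMR07}, has a $(1-1/e)$-approximation by Cai, Verbin, and Yang~\cite{CVY08}, and has a PTAS by Adjiashvili, Baggio, and Zenklusen~\cite{ABZ19}. The pockets of disjoint barriers are nested like the subtrees of a tree. However, the scheme of~\cite{ABZ19} relies on all vertices being equally costly to protect, whereas barriers have different lengths. We will see that this difference matters.

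We allow $B$ to contain barriers that cross, so $B$ can for example be the set of all diagonals that avoid $r$. It is then natural to consider also the following variant.

\problemdef{\ncff}{As for \gff.}{Find a feasible sequence of barriers with pairwise disjoint interiors that maximizes the area of the union of their pockets.}

\noindent For disjoint barriers, both problems are the one studied in~\cite{KLL18}. Measuring $\ell_b$ against the unobstructed fire loses nothing as long as the chosen barriers do not cross. Indeed, a barrier in the pocket of another one is useless, and the shortest paths from $r$ to the remaining barriers cross no chosen barrier. If chosen barriers do cross, then one can shield a part of another. Fixed values $\ell_b$ are then safe, but they give no credit for shielding.

Throughout, $N$ is the number of vertices of $P$ plus $|B|$, and $\Phi$ is the ratio of the largest to the smallest building time. We assume that $0<\varepsilon\le 1/2$. Running times of geometric algorithms refer to the real RAM.

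\medskip\noindent\textbf{Our results}\ \ We determine when the problem can be approximated arbitrarily well, and we improve the known ratio in the remaining case.
\begin{itemize}
\item In Section~\ref{sec:intervals}, we give an approximation scheme for choosing disjoint intervals that can be scheduled on one machine. As a by-product, the PTAS for \ff on trees extends to polynomially bounded protection costs.

\item In Section~\ref{sec:area}, we derive deterministic $(1-\varepsilon)$-approximations for \gff and \ncff that run in time $(N\Phi)^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$. This is a PTAS whenever $\Phi$ is polynomial in $N$.

\item In Section~\ref{sec:long}, we show that some restriction on $\Phi$ is necessary: both problems are APX-hard, even for disjoint barriers. We also give a polynomial-time algorithm for \gff that saves at least $1/4$ of the optimum for every $\Phi$, improving on the fraction $1/11.65$ of~\cite{KLL18}.
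\end{itemize}
Our scheme sweeps the intervals from left to right and records which parts of the time axis are in use. Cygan, Fomin, and van Leeuwen~\cite{CFL11} gave a dynamic program of this form for \ff on trees, with one bit for each time step. Reducing the time axis to logarithmically many pieces is also the first step in~\cite{ABZ19}, where it is observed that counting the use of each piece exactly takes quasipolynomial time. Two further ingredients are needed here. The first is a partition of the time axis that remains valid for jobs of very different lengths; we obtain it from Graham's list scheduling~\cite{Graham66}. The second is to replace each exact counter by a randomly rounded counter with a constant number of values. Such counters go back to Morris~\cite{Morris78}, and a similar rounding is used for stochastic knapsack problems~\cite{LY13}. We remove the randomness with a pessimistic estimator~\cite{Raghavan88}. The ratio $4$ comes from adapting an algorithm of Chekuri and Quanrud~\cite{CQ23}.

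\section{Scheduling Disjoint Intervals}\label{sec:intervals}
This section deals with a problem that contains no geometry. Feasible sequences of jobs are defined in the same way as feasible sequences of barriers.

\problemdef{\intff}{A set of $n$ jobs. Job $j$ has a nonempty open interval $I_j\subseteq\mathbb{R}$, a processing time $p_j>0$, a latest starting time $\ell_j$, and a profit $w_j\ge 0$.}{Find a feasible sequence of jobs with pairwise disjoint intervals that has maximum total profit.}

\noindent The intervals represent positions in space and are unrelated to the times. We assume that $n\ge2$, and we scale time so that the processing times range from $1$ to $\Phi$. Let $\OPT$ be the optimum profit, and set
\[
q=\lceil 3/\varepsilon\rceil,\qquad \Lambda=\lfloor\log_2(n\Phi)\rfloor+1,\qquad m=4q\Lambda .
\]
We first guess a partition of the time axis into $O(m)$ slots, and then fill the slots by dynamic programming.

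\subsection{Partitioning the Time Axis}
We split the indices $1,\ldots,m$ into $\Lambda$ consecutive groups of size $4q$, numbered $0,\ldots,\Lambda-1$. For an index $i$ in group $k$, let $g_i=2^k/(64q)$.

\begin{definition}
A \emph{template} consists of a list of at most $q$ processing times of jobs, and of integers $0\le\alpha_i\le 32q$ and $\beta_i\ge1$ for $1\le i\le m$ such that $\prod_i\beta_i\le(256q)^m$. It defines consecutive time \emph{slots}, starting at time $0$. First there is one \emph{single slot} for each entry of the list, with that entry as its length. Then, for $i=1,\ldots,m$, there is a \emph{shared slot} of length $(\alpha_i+2)g_i$ followed by a single slot of length $\beta_ig_i$.
\end{definition}

A job $j$ is \emph{eligible} for a single slot if the slot has length at least $p_j$ and starts no later than $\ell_j$. It is eligible for a shared slot if the slot ends no later than $\ell_j$. An \emph{assignment} takes a set of jobs with pairwise disjoint intervals and puts each of them in a slot for which it is eligible, with at most one job in each single slot. The \emph{load} of a slot is the total processing time of its jobs. An assignment is \emph{valid} if the $i$-th shared slot has load at most $(\alpha_i+2)g_i$ for every $i$, and it is \emph{loose} if this load is at most $\alpha_ig_i$ for every $i$. Listing the jobs of a valid assignment slot by slot gives a feasible sequence.

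\begin{lemma}\label{lem:count}
All templates can be listed in time $(n\Phi)^{O(q\log q)}$.
\end{lemma}
\begin{proof}
There are at most $(n+1)^q$ lists and $(32q+1)^m$ choices for the $\alpha_i$. Let $M=(256q)^m$. The number of choices for the $\beta_i$ is at most
\[
\sum_{\beta_1,\ldots,\beta_m\ge1}\Big(\frac{M}{\beta_1\cdots\beta_m}\Big)^2\le 2^mM^2 .
\]
They can be listed by backtracking, because every prefix with product at most $M$ can be completed with ones. Finally, $q^{O(m)}=(n\Phi)^{O(q\log q)}$.
\end{proof}

To fit an optimum solution into a template, we delete some of its jobs and use the time gained to pay for rounding. The deleted jobs must have little profit, and yet they must provide enough time at every scale.

\begin{lemma}\label{lem:template}
Some template has a loose assignment of profit at least $(1-1/q)\OPT$.
\end{lemma}
\begin{proof}
Number the jobs of an optimum sequence $1,\ldots,z$. Distribute them in this order over $q$ piles, always putting the next job on a pile of minimum total processing time. Let $\mu_j$ be this minimum just before job $j$ is placed. The sequence $\mu_1,\mu_2,\ldots$ is nondecreasing. We have $\mu_j=0$ for $j\le q$ and $1\le\mu_j<2^\Lambda$ for $j>q$. Placing a job $j>q$ multiplies the total of its pile by $1+p_j/\mu_j$. The total of a pile is at least $1$ after its first job and is always less than $2^\Lambda$. Therefore
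\begin{equation}\label{eq:product}
\prod_{j>q}(1+p_j/\mu_j)\le 2^{q\Lambda}.
\end{equation}

Delete a pile of minimum profit. The surviving jobs have profit at least $(1-1/q)\OPT$. For a surviving job $j$, let $t_j$ be the total processing time of the surviving jobs before it. The deleted pile had total at least $\mu_j$ when $j$ was placed, so feasibility of the optimum sequence gives
\begin{equation}\label{eq:slack}
t_j+\mu_j\le\ell_j .
\end{equation}
The processing times of the surviving jobs $j\le q$ form the list of the template. Each of these jobs goes in its own slot, which starts at time $t_j\le\ell_j$.

For $0\le k<\Lambda$, let \emph{phase} $k$ consist of the surviving jobs $j$ with $2^k\le\mu_j<2^{k+1}$. On any one pile, the jobs of phase $k$ other than the last have total processing time less than $2^k$. Hence
\[
\sum_{j\text{ in phase }k}\min\{p_j,2^k\}<2q\cdot2^k .
\]
Go through the phase in order and cut it into \emph{batches}, closing a batch as soon as its total processing time exceeds $2^{k-1}$. A closed batch contributes more than $2^{k-1}$ to the sum above, so fewer than $4q$ batches are closed. Counting the last, possibly unclosed batch, there are at most $4q$ batches. Append empty batches to make this number exactly $4q$. Now number the batches of all phases $1,\ldots,m$ in order, so that phase $k$ receives the indices of group $k$.

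Consider a nonempty batch $i$ of phase $k$, and let $h$ be its last job. The other jobs of the batch have total processing time $x\le2^{k-1}$. Set $\alpha_i=\lceil x/g_i\rceil\le32q$ and put these jobs in the $i$-th shared slot. Set $\beta_i=\lceil p_h/g_i\rceil$ and put $h$ in the single slot that follows. For an empty batch, set $\alpha_i=0$ and $\beta_i=1$. Since $\mu_h<2^{k+1}$, a nonempty batch satisfies
\[
\beta_i\le1+64q\,p_h/2^k\le128q\,(1+p_h/\mu_h).
\]
By~\eqref{eq:product}, we obtain $\prod_i\beta_i\le(128q)^m2^{q\Lambda}\le(256q)^m$. So we have defined a template, and all loads are as required.

It remains to check eligibility. The two slots of batch $i$ together contain at most $4g_i$ unused time. The unused time in all slots of phases $0,\ldots,k$ is therefore at most
\[
\sum_{k'=0}^{k}4q\cdot\frac{4\cdot2^{k'}}{64q}<2^{k-1}.
\]
Let $j$ be any job of a batch $i$ in phase $k$, and let $\tau$ be the time at which the $i$-th shared slot ends and the next single slot starts. The earlier slots have total load at most $t_j$, and the shared slot has load at most $2^{k-1}$. Thus $\tau\le t_j+2^{k-1}+2^{k-1}\le t_j+\mu_j$, which is at most $\ell_j$ by~\eqref{eq:slack}.
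\end{proof}

\subsection{Filling the Slots}
Fix a template, and let $R=34q^2$. For a shared slot $s$, we write $\alpha_s$ and $g_s$ for its parameters, and we define a \emph{unit} $u_s=g_s/R$ and a \emph{capacity} $K_s=(\alpha_s+1)R$. For a job $j$, let $Y_{js}$ be the random variable with values in $\{\lfloor p_j/u_s\rfloor,\lceil p_j/u_s\rceil\}$ and expectation $p_j/u_s$. Its variance is at most the fractional part of $p_j/u_s$, so
\begin{equation}\label{eq:variance}
\E[u_sY_{js}]=p_j\qquad\text{and}\qquad\mathrm{Var}[u_sY_{js}]\le u_sp_j .
\end{equation}
For a single slot $s$, let $K_s=1$ and $Y_{js}=1$.

A \emph{counter vector} $y$ has an entry $y_s\in\{0,\ldots,K_s\}$ for each slot $s$. Slot $s$ is \emph{open} for job $j$ at $y$ if $j$ is eligible for $s$ and $y_s+Y_{js}\le K_s$ holds for every possible value of $Y_{js}$.

Number the jobs $1,\ldots,n$ by the left endpoints of their intervals. Let $\nx(j)$ be the first job after $j$ whose interval is disjoint from $I_j$, or $n+1$ if there is none. All jobs from $\nx(j)$ on have their intervals to the right of $I_j$. Let $e_s$ be the unit vector of slot $s$. We define a table by $A(n+1,y)=0$ and
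\[
A(j,y)=\max\Big\{A(j+1,y),\ \max_{s\text{ open for }j\text{ at }y}\ w_j+\E\big[A(\nx(j),\,y+Y_{js}e_s)\big]\Big\}.
\]
There are at most $2m+q$ slots, and every capacity is $O(q^3)$. Hence the table can be computed in time $(n\Phi)^{O(q\log q)}$.

The table describes a random process. At job $j$, we either skip to $j+1$, or we put $j$ in an open slot $s$, collect $w_j$, add an independent sample of $Y_{js}$ to $y_s$, and jump to $\nx(j)$. By backward induction, $A(1,0)$ is the maximum expected profit of a strategy for this process. It is essential that a job is chosen \emph{before} its size is rounded. If all sizes were rounded in advance, then the dynamic program could select precisely the jobs that were rounded down.

\begin{lemma}\label{lem:lower}
If the template has a loose assignment of profit $W$, then $A(1,0)\ge(1-1/q)W$.
\end{lemma}
\begin{proof}
Consider the strategy that puts each job of the loose assignment in its own slot if that slot is open, and otherwise skips. These jobs have disjoint intervals, so the process visits all of them. Every job assigned to a single slot is accepted.

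Let $J$ be the set of jobs assigned to a shared slot $s$. For the analysis, draw the independent variables $Y_{js}$ with $j\in J$ in advance. The largest possible value of $Y_{js}$ exceeds the drawn value by at most one. Hence all jobs of $J$ are accepted if $\sum_{j\in J}Y_{js}\le K_s-1$. Otherwise, $\sum_{j\in J}u_sY_{js}\ge(\alpha_s+1)g_s$. By~\eqref{eq:variance}, this sum has expectation at most $\alpha_sg_s$ and variance at most $u_s\alpha_sg_s$. By Chebyshev's inequality, the probability of this event is at most
\[
\frac{u_s\alpha_sg_s}{g_s^2}=\frac{\alpha_s}{R}\le\frac1q .
\]
So every job of the assignment is accepted with probability at least $1-1/q$.
\end{proof}

In the other direction, a run of the process may overload a shared slot, because the counters underestimate the load when many sizes are rounded down. We bound the profit lost in repairing this by a quadratic function of the rounding errors.

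\begin{lemma}\label{lem:upper}
Given the table, a valid assignment of profit at least $(1-1/q)A(1,0)$ can be found deterministically in time polynomial in $n$ and $m$.
\end{lemma}
\begin{proof}
We run the process from $(1,0)$ and always make a choice that attains the maximum in the recurrence. Whenever a job is put in a shared slot $s$, we select one of the possible values of $Y_{js}$ ourselves, by a rule given below. Denote the selected value by $y_{js}$.

Call $\rho_j=w_j/p_j$ the \emph{density} of job $j$. At any moment, let $J_s(\rho)$ be the set of jobs of density at least $\rho$ that have been put in the shared slot $s$, and define
\[
X_s(\rho)=\sum_{j\in J_s(\rho)}p_j,\qquad
D_s(\rho)=\sum_{j\in J_s(\rho)}(p_j-u_sy_{js}),
\]
\[
G=\sum_{s\text{ shared}}\frac{1}{qu_s}\int_0^\infty D_s(\rho)^2\,d\rho .
\]
Let $W$ be the profit collected so far, let $(j,y)$ be the current state, and set
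\[
\Psi=W-G+(1-1/q)A(j,y).
\]
Initially, $\Psi=(1-1/q)A(1,0)$. Skipping a job does not change $\Psi$, and putting $j$ in a single slot increases $\Psi$ by $w_j/q$.

Suppose that $j$ is put in a shared slot $s$, and imagine that $y_{js}$ is drawn according to $Y_{js}$. Then $W$ increases by $w_j$, and the current table entry decreases by $w_j$ in expectation. The value $D_s(\rho)$ does not change for $\rho>\rho_j$. For $\rho\le\rho_j$, it changes by a variable with mean zero and variance at most $u_sp_j$. So the expected increase of $G$ is at most $\rho_ju_sp_j/(qu_s)=w_j/q$. The expected change of $\Psi$ is thus at least
\[
w_j-w_j/q-(1-1/q)w_j=0 .
\]
Our rule is to select a value for which $\Psi$ does not decrease. We can evaluate $\Psi$ in polynomial time, as each $D_s$ is a step function with at most $n$ steps. When the process ends, we have an assignment with
\begin{equation}\label{eq:end}
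W-G\ge(1-1/q)A(1,0).
\end{equation}

Now consider a shared slot $s$, and let $c=(\alpha_s+2)g_s$ be its length. Simultaneously remove all jobs $j$ of this slot with $X_s(\rho_j)>c$. Here and below, $X_s$ and $D_s$ refer to the situation before the removal. If any job remains, let $h$ be a remaining job of minimum density. The remaining load is at most $X_s(\rho_h)\le c$. So the assignment becomes valid.

The removed profit is the integral over $\rho>0$ of the total processing time of the removed jobs of density at least $\rho$. This integrand is at most $X_s(\rho)$, and it is zero unless $X_s(\rho)>c$. Fix $\rho$ with $X_s(\rho)>c$. The counter of $s$ never exceeds $K_s$, so $X_s(\rho)-D_s(\rho)\le u_sK_s=(\alpha_s+1)g_s$. It follows that $D_s(\rho)>g_s$. Using $\alpha_s+2\le34q$, we get
\[
X_s(\rho)\le(\alpha_s+1)g_s+D_s(\rho)\le(\alpha_s+2)D_s(\rho)\le\frac{34q}{g_s}D_s(\rho)^2=\frac{D_s(\rho)^2}{qu_s}.
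\]
Therefore the total profit removed from all slots is at most $G$, and the lemma follows from~\eqref{eq:end}.
\end{proof}

\begin{theorem}\label{thm:interval}
There is a deterministic algorithm for \intff that finds a solution of profit at least $(1-\varepsilon)\OPT$ in time $(n\Phi)^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$.
\end{theorem}
\begin{proof}
For each template, compute the table and apply Lemma~\ref{lem:upper}. Return the best solution found. By Lemmas~\ref{lem:template}, \ref{lem:lower}, and~\ref{lem:upper}, its profit is at least $(1-1/q)^3\OPT\ge(1-\varepsilon)\OPT$. The running time follows from Lemma~\ref{lem:count} and the size of the table.
\end{proof}

Consider the following version of \ff on a tree that burns from its root. Each vertex $x$ has a nonnegative weight and a positive protection cost $c_x$. The total cost spent in the first $t$ rounds may be at most $C(t)$, where $C$ is nondecreasing. The aim is to save as much weight as possible. The usual problem has unit costs and $C(t)=t$.

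\begin{corollary}
\ff with costs on $n$-vertex trees has a $(1-\varepsilon)$-approximation that runs in time $(n\Phi)^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$, where $\Phi$ is the ratio of the largest to the smallest cost.
\end{corollary}
\begin{proof}
For each non-root vertex $x$, at depth $t$ say, create a job with processing time $c_x$ and latest starting time $C(t)-c_x$. Its interval is the range that the subtree of $x$ occupies in a pre-order traversal, and its profit is the weight of this subtree. Two intervals are disjoint exactly when neither vertex is an ancestor of the other, and some optimum strategy protects only such pairs. A set of this kind can be protected if and only if, for every $t$, its vertices of depth at most $t$ cost at most $C(t)$ in total. This holds if and only if its jobs have a feasible order.
\end{proof}

\section{Saving Area}\label{sec:area}
We now reduce both geometric problems to \intff without changing $\Phi$. Recall that any two points of $P$ are joined by a unique shortest path in $P$, called a \emph{geodesic}. For a barrier $b$, let $H_b$ be the polygon on the side of $b$ that contains $r$. We take $H_b$ and $Q_b$ to be closed, so that $H_b\cap Q_b=b$. Both are \emph{geodesically convex}, that is, they contain the geodesic between any two of their points. The \emph{arc} of $b$ is $\Gamma_b=Q_b\cap\partial P$.

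\subsection{Noncrossing Barriers}
\begin{theorem}\label{thm:noncrossing}
\ncff has a deterministic $(1-\varepsilon)$-approximation that runs in time $(N\Phi)^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$.
\end{theorem}
\begin{proof}
If two barriers do not cross, then their pockets are nested or have disjoint interiors. Deleting a barrier from a feasible sequence keeps it feasible. Hence there is an optimum solution whose pockets have disjoint interiors, and then so do its arcs. Conversely, if the arcs of two barriers have disjoint interiors, then each barrier has both endpoints on the side of the other that contains $r$. So they do not cross, and their pockets have disjoint interiors.

We may assume that the optimum solution is nonempty. An endpoint of one of its barriers is then in the interior of none of its arcs. Try all $2|B|$ endpoints. Cut $\partial P$ at the chosen point to obtain a line segment, and discard the barriers that have this point in the interior of their arc. Every other barrier $b$ becomes a job with times $p_b$ and $\ell_b$. Its interval is the interior of $\Gamma_b$, and its profit is the area of $Q_b$. Now apply Theorem~\ref{thm:interval}.
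\end{proof}

\subsection{Crossing Barriers}
When barriers cross, their pockets overlap, and the saved area is no longer a sum over barriers. We restore additivity by dividing $P$ into thin triangles and crediting each triangle to one barrier.

We use the \emph{shortest path map} of $r$, which can be computed in polynomial time~\cite{GHLST87}. It partitions $P$ into $O(N)$ triangles, each with a \emph{base} on an edge of $P$ and an opposite \emph{apex}. The geodesic from $r$ to a point of a triangle consists of the geodesic to the apex followed by a straight segment. Cut each triangle along the rays from its apex through all barrier endpoints and all crossing points of barriers that it contains. Call the resulting $O(N^3)$ triangles \emph{sectors}. For a sector $\sigma$, let $y_\sigma$ be the midpoint of its base, and let $\gamma_\sigma$ be the geodesic from $r$ to $y_\sigma$. The order of the points $y_\sigma$ along $\partial P$ gives a cyclic order of the sectors.

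A barrier that meets the interior of $\sigma$ has no endpoint in the relative interior of the base. It therefore runs between the two other sides of $\sigma$ and separates the apex from $y_\sigma$. Moreover, no two barriers cross in the interior of $\sigma$. Hence the barriers divide the interior of $\sigma$ into open \emph{cells}, and $\gamma_\sigma$ passes through every one of them. A cell lies on one side of each barrier.

\begin{lemma}\label{lem:sectors}
For every $S\subseteq B$, there are pairwise disjoint, possibly empty sets $T'_b$ of cyclically consecutive sectors, one for each $b\in S$, such that
\[
\mathrm{area}\Big(\bigcup_{b\in S}Q_b\Big)=\sum_{b\in S}\ \sum_{\sigma\in T'_b}\mathrm{area}(Q_b\cap\sigma).
\]
\end{lemma}
\begin{proof}
Assume that $S$ is nonempty, and let $F=\bigcap_{b\in S}H_b$. This set is closed and geodesically convex, and it contains $r$. Call a cell \emph{saved} if it is disjoint from $F$. The left-hand side is the total area of the saved cells. For $b\in S$, let $T_b$ be the set of sectors $\sigma$ such that $y_\sigma\in\Gamma_b$ and $\gamma_\sigma$ meets $b\cap F$. We establish three properties of these sets.

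First, if $\sigma\in T_b$, then all saved cells of $\sigma$ lie in $Q_b$. Indeed, let $x$ be a point of $\gamma_\sigma$ in $b\cap F$. By convexity, the part of $\gamma_\sigma$ before $x$ lies in $F$, and the part after $x$ lies in $Q_b$. A saved cell meets $\gamma_\sigma$, necessarily after $x$, and so it lies in $Q_b$.

Second, a sector $\sigma$ with a saved cell belongs to some $T_b$. For each $b\in S$, the set $\gamma_\sigma\cap H_b$ is a closed initial part of $\gamma_\sigma$. Choose $b$ such that this part is shortest. It then equals $\gamma_\sigma\cap F$, which is not all of $\gamma_\sigma$. So its last point lies in $b\cap F$, and $y_\sigma\in\Gamma_b$.

Third, each $T_b$ is cyclically consecutive. Let $\sigma_1,\sigma_3\in T_b$, and let $\sigma_2$ be a sector such that $y_{\sigma_2}$ lies between $y_{\sigma_1}$ and $y_{\sigma_3}$ on $\Gamma_b$. For $i\in\{1,3\}$, let $x_i$ be a point of $\gamma_{\sigma_i}$ in $b\cap F$. The segment $x_1x_3$ lies in $b\cap F$. Consider the path that goes from $y_{\sigma_1}$ back along $\gamma_{\sigma_1}$ to $x_1$, then along $b$ to $x_3$, and then along $\gamma_{\sigma_3}$ to $y_{\sigma_3}$. It lies in $Q_b$. Extend $\gamma_{\sigma_2}$ from $r$ to a point of $\partial P\setminus\Gamma_b$ without touching $Q_b$. The endpoints of the two paths alternate along $\partial P$, so the paths meet, and they do so at a point of $\gamma_{\sigma_2}$. If this point is on $x_1x_3$, then $\sigma_2\in T_b$. Otherwise it lies on $\gamma_{\sigma_i}$ after $x_i$ for some $i\in\{1,3\}$. As geodesics are unique, $\gamma_{\sigma_2}$ then passes through $x_i$, and again $\sigma_2\in T_b$.

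Finally, we shrink the sets $T_b$ to disjoint consecutive sets with the same union. Keep one inclusion-maximal set, and remove its sectors from all others. By maximality, the other sets become intervals in the linear order of the remaining sectors. Sort these intervals by their first sector, and remove from each one the sectors of its predecessors. This only removes a prefix. The first two properties show that the resulting sets $T'_b$ satisfy the equation.
\end{proof}

\begin{theorem}\label{thm:crossing}
\gff has a deterministic $(1-\varepsilon)$-approximation that runs in time $(N\Phi)^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$.
\end{theorem}
\begin{proof}
Try all ways of cutting the cyclic order of the sectors into a linear order. For every barrier $b$ and every nonempty interval $T$ of this order, create a job with times $p_b$ and $\ell_b$, interval $T$, and profit $\sum_{\sigma\in T}\mathrm{area}(Q_b\cap\sigma)$. There are $N^{O(1)}$ jobs.

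Take any solution of this instance of \intff, and keep only the first occurrence of each barrier. The result is a feasible sequence of barriers. The jobs are credited with disjoint parts of the saved region, so the saved area is at least their total profit. Conversely, apply Lemma~\ref{lem:sectors} to an optimum sequence of barriers. Since the sets $T'_b$ are disjoint, some cut splits none of them. For this cut, the jobs $(b,T'_b)$ with $T'_b\neq\emptyset$ form a solution whose profit is the optimum area. The theorem now follows from Theorem~\ref{thm:interval}.
\end{proof}

If all barrier endpoints have integer coordinates of absolute value at most $U$, then $\Phi\le3U$.

\begin{corollary}
\gff and \ncff have a PTAS when the barrier endpoints have polynomially bounded integer coordinates.
\end{corollary}

\section{Building Barriers of Arbitrary Length}\label{sec:long}
In this section, we drop the assumption that $\Phi$ is small. We prove that an approximation scheme then implies $\mathrm{P}=\mathrm{NP}$, and that the ratio $4$ can still be achieved.

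\subsection{APX-Hardness for Disjoint Barriers}
With exponentially growing lengths, we can enforce that at most one barrier is built from each of many classes. A constraint of this type also makes job interval selection hard to approximate~\cite{Spieksma99}. We reduce from \textsc{Max 3SAT-5}, in which every clause has three distinct variables and every variable occurs in exactly five clauses. Feige~\cite{Feige98} proved that, for some $\delta>0$, it is NP-hard to distinguish satisfiable formulas of this form from those in which every assignment satisfies at most a $1-\delta$ fraction of the clauses.

\begin{theorem}\label{thm:hard}
There is a constant $\varepsilon_0>0$ such that it is NP-hard to approximate \gff or \ncff within a factor $1-\varepsilon_0$. This holds even if $P$ is an orthogonal polygon with integer vertices, the barriers are pairwise disjoint and have integer endpoints, and $v=1/10$.
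\end{theorem}
\begin{proof}
Take a formula with $n$ variables and $m$ clauses, so that $5n=3m$. We may assume that $m\ge2/\delta$. Number the variables $1,\ldots,n$ and the clauses $n+1,\ldots,n+m$, and call these numbers \emph{classes}. Set
\[
x_c=100n\cdot4^c,\qquad X=17x_n,\qquad Y=17x_{n+m},\qquad Z=20nY .
\]
The polygon $P$ is the union of the following rectangles:
\begin{itemize}
\item the \emph{hall} $[0,1]\times[0,20n-1]$;
\item the \emph{trunks} $[1,X]\times[10i,10i+9]$ for $0\le i<2n$;
\item the \emph{branches} $[X,Y+Z]\times[2t,2t+1]$ for $0\le t<10n$.
\end{itemize}
Each trunk leads to five branches. The fire starts at $r=(1/2,1/2)$. Associate the trunks with the $2n$ literals. Give each occurrence of a literal its own branch among the five branches of that literal's trunk.

A \emph{barrier of class $c$} in a trunk or branch joins the point with first coordinate $15x_c$ on its lower side to the point with first coordinate $16x_c$ on its upper side. In each trunk, place a barrier whose class is the variable of its literal. In the branch of each occurrence, place a barrier whose class is the clause of that occurrence. These barriers are pairwise disjoint chords, so the two problems coincide. All coordinates have $O(n)$ bits.

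We claim that a set of barriers has a feasible order if and only if it contains at most one barrier of each class. A barrier of class $c$ has length between $x_c$ and $x_c+9$, so its building time is between $10x_c$ and $11x_c$. Each of its points has geodesic distance at least $15x_c-1/2$ and at most $16x_c+20n<17x_c$ from $r$. Under either timing rule, the barrier is thus on time if it is complete by time $15x_c-1/2$, and late if it is completed after time $17x_c$. The second of two barriers of class $c$ cannot be completed before time $20x_c$. On the other hand, if we build at most one barrier per class, in increasing order of class, then the one of class $c$ is complete by time
\[
11\sum_{c'\le c}x_{c'}<\tfrac{44}{3}x_c<15x_c-\tfrac12 .
\]
This proves the claim.

Call a branch \emph{blocked} if a barrier is built in it or in its trunk. Each branch has area $Z$ to the right of the vertical line at $Y$, and the part of $P$ to the left of this line has area less than $Z$. So a solution that blocks $k$ branches saves an area of at least $kZ$ and less than $(k+1)Z$.

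Suppose that the formula has a satisfying assignment. Build the barriers in the trunks of the false literals and, for each clause, the barrier in the branch of one true occurrence. This blocks $5n+m=4m$ branches and saves an area of at least $4mZ$.

Now suppose that at most $(1-\delta)m$ clauses can be satisfied, and consider any solution. If it has no barrier in either trunk of some variable, then it blocks at most five branches of these two trunks, as the variable has five occurrences. Replace the barriers in those branches by a barrier in one of the two trunks. The set still has a feasible order, and it blocks at least as many branches. After doing this for all variables, exactly one trunk of each variable has a barrier. Make the corresponding literals false. Their trunks account for $5n=3m$ blocked branches. All other blocked branches belong to true occurrences in distinct clauses, so there are at most $(1-\delta)m$ of them. The original solution therefore saves an area of less than
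\[
((4-\delta)m+1)Z\le(1-\delta/8)\cdot4mZ .
\]
The theorem follows with $\varepsilon_0=\delta/8$.
\end{proof}

In this construction, $\log\Phi=O(N)$. Hence, unless $\mathrm{P}=\mathrm{NP}$, the term $\Phi$ in Theorems~\ref{thm:noncrossing} and~\ref{thm:crossing} cannot be replaced by $\log\Phi$.

\subsection{Improved Ratio for All Instances}
Chekuri and Quanrud~\cite{CQ23}, building on work of Levin and Wajc~\cite{LW21}, gave a stack algorithm that maximizes a monotone submodular function over disjoint intervals within a factor $4$. A barrier can be viewed as a continuum of time intervals, one for each starting time. We run their algorithm on this family implicitly, as was done for linear objectives by Berman and DasGupta~\cite{BD00}. We include the analysis, which follows the same lines as theirs.

\begin{theorem}\label{thm:four}
There is a deterministic algorithm for \gff that runs in time $N^{O(1)}$ and saves at least $1/4$ of the optimum area.
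\end{theorem}
\begin{proof}
For $S\subseteq B$, let $f(S)$ be the area of the union of the pockets of $S$, and write $f(b\mid S)=f(S\cup\{b\})-f(S)$. The function $f$ is monotone and submodular, and it can be evaluated in polynomial time.

We maintain a stack, which is initially empty. Its $i$-th entry consists of a barrier $b_i$, a starting time $t_i$, an ending time $d_i=t_i+p_{b_i}$, and a value $a_i>0$. Let $S$ be the set of barriers currently on the stack, and let $c(t)$ be the total value of the current entries with $d_i>t$. Call a pair $(b,t)$ with $0\le t\le\ell_b$ \emph{good} if $f(b\mid S)>2c(t)$. As long as there is a good pair, choose one that minimizes $t+p_b$, and push it with value $f(b\mid S)-c(t)$.

The function $c$ is nonincreasing and right-continuous, and it changes only at the times $d_i$. So it suffices to try $t=0$ and the times $t=d_i$. A barrier on the stack is in no good pair, so there are at most $|B|$ pushes. A push cannot increase $f(b\mid S)$ or decrease $c(t)$. Thus the set of good pairs only shrinks, which implies $d_1\le d_2\le\cdots$.

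Let $V$ be the total value of the final stack, and let $S^*$ be its set of barriers. Write $\Delta_i=f(b_i\mid\{b_1,\ldots,b_{i-1}\})$. By construction,
\[
\Delta_i=a_i+\sum_{h<i:\ d_h>t_i}a_h<2a_i ,
\]
and hence $f(S^*)=\sum_i\Delta_i\le2V$.

To produce the output, select the top entry $i$, remove it together with all entries $h<i$ that have $d_h>t_i$, and repeat until the stack is empty. The selected entries do not overlap in time and start no later than allowed, so they give a feasible sequence. The entries removed in the step that selects $i$ have total value $\Delta_i$. By submodularity, the output saves an area of at least $\sum_{i\text{ selected}}\Delta_i=V$.

Finally, let $O$ be an optimum solution, in which barrier $b$ is built during the time interval $(s_b,s_b+p_b]$. For $b\in O$, consider the moment at which the stack consists of exactly the entries with $d_i\le s_b+p_b$. The pair $(b,s_b)$ is not good at this moment, since otherwise another entry with ending time at most $s_b+p_b$ would be pushed. By submodularity,
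\[
f(b\mid S^*)\le2\sum_{i:\ s_b<d_i\le s_b+p_b}a_i .
\]
The time intervals of $O$ are disjoint. Therefore $f(O)\le f(S^*)+\sum_{b\in O}f(b\mid S^*)\le4V$.
\end{proof}

The proof only uses that $f$ is monotone and submodular with $f(\emptyset)=0$. So the ratio $4$ also holds for the combined scheduling and coverage problem of Klein et al.

\section{Open Problems}\label{sec:open}
The approximation scheme and the hardness result show that the range of barrier lengths governs the approximability of \gff. Three questions remain.
\begin{itemize}
\item For unrestricted $\Phi$ and disjoint barriers, the best fraction achievable in polynomial time lies between $1/4$ and $1-\varepsilon_0$, unless $\mathrm{P}=\mathrm{NP}$. What is its value?
\item Can the exponent in Theorem~\ref{thm:crossing} be made independent of $\varepsilon$, or at least be reduced to $o(1/\varepsilon)$?
\item Our results do not cover the model in which a barrier may be built late because a crossing barrier shields part of it. Deleting a barrier can then make others infeasible, so Lemmas~\ref{lem:template} and~\ref{lem:upper} no longer apply. Does this model have an approximation scheme when $\Phi$ is polynomial?
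\end{itemize}

\begin{thebibliography}{99}
\bibitem{ABZ19} D.~Adjiashvili, A.~Baggio, R.~Zenklusen. Firefighting on trees beyond integrality gaps. \emph{ACM Transactions on Algorithms} 15(2), 2019. arXiv:1601.00271.

\bibitem{BD00} P.~Berman, B.~DasGupta. Multi-phase algorithms for throughput maximization for real-time scheduling. \emph{Journal of Combinatorial Optimization} 4(3), 2000.

\bibitem{CVY08} L.~Cai, E.~Verbin, L.~Yang. Firefighting on trees: $(1-1/e)$-approximation, fixed parameter tractability and a subexponential algorithm. In \emph{ISAAC}, 2008.

\bibitem{CQ23} C.~Chekuri, K.~Quanrud. Independent sets in elimination graphs with a submodular objective. In \emph{APPROX}, 2023. arXiv:2307.02022.

\bibitem{CFL11} M.~Cygan, F.~V. Fomin, E.~J. van Leeuwen. Parameterized complexity of firefighting revisited. In \emph{IPEC}, 2011.

\bibitem{Feige98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM} 45(4), 1998.

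\bibitem{FKMR07} S.~Finbow, A.~King, G.~MacGillivray, R.~Rizzi. The firefighter problem for graphs of maximum degree three. \emph{Discrete Mathematics} 307(16), 2007.

\bibitem{Graham66} R.~L. Graham. Bounds for certain multiprocessing anomalies. \emph{Bell System Technical Journal} 45(9), 1966.

\bibitem{GHLST87} L.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir, R.~E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. \emph{Algorithmica} 2, 1987.

\bibitem{KLL14} R.~Klein, C.~Levcopoulos, A.~Lingas. Approximation algorithms for the geometric firefighter and budget fence problems. In \emph{LATIN}, 2014.

\bibitem{KLL18} R.~Klein, C.~Levcopoulos, A.~Lingas. Approximation algorithms for the geometric firefighter and budget fence problems. \emph{Algorithms} 11(4):45, 2018.

\bibitem{LW21} R.~Levin, D.~Wajc. Streaming submodular matching meets the primal-dual method. In \emph{SODA}, 2021.

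\bibitem{LY13} J.~Li, W.~Yuan. Stochastic combinatorial optimization via Poisson approximation. In \emph{STOC}, 2013.

\bibitem{Morris78} R.~Morris. Counting large numbers of events in small registers. \emph{Communications of the ACM} 21(10), 1978.

\bibitem{Raghavan88} P.~Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{Journal of Computer and System Sciences} 37(2), 1988.

\bibitem{Spieksma99} F.~C.~R. Spieksma. On the approximability of an interval scheduling problem. \emph{Journal of Scheduling} 2(5), 1999.

\bibitem{ZRS18} M.~J.~O. Zambon, P.~J. de Rezende, C.~C. de Souza. Finding exact solutions for the Geometric Firefighter Problem in practice. \emph{Computers \& Operations Research} 97, 2018.
\end{thebibliography}

\end{document}
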